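\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\lis}{\operatorname{lis}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\DS}{\mathbf{D}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Tight Bounds for Monotone Hashing\\ with Any Range and Any Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{monotone hash function} for a set $S$ of $n$ keys from $[u]$ is a map $[u]\to[m]$ that is strictly increasing on $S$. In the minimal case $m=n$, Assadi, Farach-Colton and Kuszmaul proved that storing such a function takes $\Omega(n\log\log\log u)$ bits for a wide range of $u$, and Kosolobov extended their result to small universes.

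We determine the optimal space, up to an additive $O(n)$, for all $n\le m\le u$, even if only an $\alpha$ fraction of the keys must be kept in order. It is $\alpha n\log\beta\pm O(n)$, where $\beta$ is the largest $b\in[1,n]$ (or $1$ if there is none) such that
\[
 b\log^{(k)}b+k\log\log(4m/n)\le\log\log(4u/n)\qquad\text{for some }k\ge1 .
\]
Thus the triple-logarithmic lower bound needs neither minimality nor correctness on all keys. The formula has infinitely many phase transitions. If $\log(m/n)=\log^{\gamma}(u/n)$ for a constant $\gamma\in(0,1)$ and $n\ge\log\log u$, a monotone hash function takes $\log^{(3)}(u/n)-\log^{(\ceil{1/\gamma}+2)}(u/n)\pm O_\gamma(1)$ bits per key. For $\alpha=1$ we also determine the space up to a constant factor for all parameters, including those for which it is $o(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \textbf{monotone hashing} problem we receive a set $S\subseteq[u]$ of $n$ keys and a range size $m$ with $n\le m\le u$. We must store a function $f:[u]\to[m]$ such that
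\[
 f(x)<f(y)\qquad\text{for all }x<y\text{ in }S .
\]
Nothing is required outside $S$. For $m=n$, the function sends each key to its rank and is called a \emph{monotone minimal perfect hash function} (MMPHF). For larger $m$, it is an order-preserving reduction of the universe.

Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV} built an MMPHF of $O(n\log\log\log u)$ bits. Assadi, Farach-Colton and Kuszmaul~\cite{AFK} proved a matching lower bound for $n2^{\sqrt{\log n}}\le u\le\exp(\exp(\mathrm{poly}(n)))$, even when random bits are free. Kosolobov~\cite{Kos} simplified their argument and obtained the bound $\Theta(n\min\{\log\log\log(u/n),\log n\})$ for all $u\ge(1+\varepsilon)n$.

These lower bounds concern functions that return the exact rank of every key. They leave open whether the cost comes from minimality, from the absence of errors, or from monotonicity itself. One can transfer them to $m>n$ by composing $f$ with an MMPHF for $f(S)$, but this works only while $\log\log\log(m/n)$ is a small fraction of $\log\log\log(u/n)$. Without monotonicity, either relaxation can remove the cost. The space per key of a perfect hash function tends to zero as $m/n$ grows (see~\cite{FK}), and a constant fraction of the keys can avoid collisions with no stored bits at all (see Song and Telatar~\cite{ST}).

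\paragraph{Our results.}
Let $d_\alpha(n,m,u)$ be the optimal expected space if $f$ only has to be increasing on a subset of $S$ of expected size $\alpha n$. Section~\ref{sec:model} gives the formal definition. For $b\ge1$, define the iterated logarithms $L_0(b):=b$ and $L_{k+1}(b):=\max\{1,\log L_k(b)\}$. Put
\[
 \lambda:=\log\log\frac{4u}{n},\qquad \kappa:=\log\log\frac{4m}{n},
\]
and let $\beta$ be the largest real $b\in[1,n]$ with
\begin{equation}\label{eq:beta}
 \min_{k\ge1}\ \bigl(b\,L_k(b)+k\kappa\bigr)\le\lambda .
\end{equation}
If there is no such $b$, let $\beta:=1$.

\begin{mdframed}
\begin{theorem}\label{thm:main}
For all integers $1\le n\le m\le u$ and all $\alpha\in[0,1]$,
\[
 d_\alpha(n,m,u)=\alpha\, n\log\beta\pm O(n),
\]
where the implied constant is absolute.
\end{theorem}
\end{mdframed}

To interpret the formula, suppose that $\lambda$ is large and $n\ge\lambda$. Write $\log^{(j)}$ for the $j$-fold logarithm.
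\begin{itemize}[leftmargin=15pt]
\item \emph{Small ranges.} If $\kappa\le\lambda/(2\log^*\lambda)$, then taking $k=\log^*\lambda$ shows that $\beta=\Theta(\lambda)$. The cost is $\alpha\log^{(3)}(u/n)\pm O(1)$ bits per key. In particular, an MMPHF that is right on each key with probability only $1\%$ still needs $1\%$ of the space of an exact one, up to $O(n)$ bits.
\item \emph{Intermediate ranges.} Let $\log(m/n)=\Theta(\log^\gamma(u/n))$ for a constant $\gamma\in(0,1)$. The largest $k$ with $k\gamma<1$ is $\ceil{1/\gamma}-1$, and $\beta=\Theta_\gamma(\lambda/L_k(\lambda))$ for this $k$. Hence
\[
 d_1(n,m,u)/n=\log^{(3)}(u/n)-\log^{(\ceil{1/\gamma}+2)}(u/n)\pm O_\gamma(1).
\]
The leading term is that of the minimal case. The saving is $\log^{(4)}(u/n)$ bits per key for $\gamma\in[\frac12,1)$, it is $\log^{(5)}(u/n)$ for $\gamma\in[\frac13,\frac12)$, and so on.
\item \emph{Large ranges.} We have $d_1=O(n)$ if and only if $\lambda-\kappa=O(1)$, that is, $m/n\ge(u/n)^{\Omega(1)}$.
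\end{itemize}

In the last regime the error term of Theorem~\ref{thm:main} dominates. Our second result covers this regime too. Define
\[
 \Lambda:=\log\frac{n+\log\binom un}{n+\log\binom mn}.
\]
The inequalities $(x/n)^n\le\binom xn\le(ex/n)^n$ give $\Lambda=\lambda-\kappa\pm O(1)$.

\begin{mdframed}
\begin{theorem}\label{thm:all}
For all integers $1\le n\le m\le u$,
\[
 1+d_1(n,m,u)=\Theta\Bigl(1+n\log\bigl(1+\min\{n,\Lambda\}\bigr)\Bigr).
\]
\end{theorem}
\end{mdframed}

For example, halving a universe of size $n^2$ while preserving the order of $n$ keys takes $\Theta(n/\log n)$ bits. Both theorems are about space alone. The lower bounds hold for any running time, and we make no claim about the running time of the constructions.

\paragraph{Our techniques.}
View the keys as strings of $w\approx2^\lambda$ bits. Both halves of Theorem~\ref{thm:main} depend on the bit positions at which the trie of $S$ branches. In effect, a function with $2^\kappa$ output bits can cut the $w$ positions into about $2^\kappa$ intervals, and it must pay $\log a!$ bits for an interval with $a$ branchings. The lower bound makes this precise by a martingale argument, and then draws the branching positions from nested clusters that defeat every such set of cuts. The upper bound shows that no arrangement of branching positions is harder. For Theorem~\ref{thm:all} we also prove a Kraft-type inequality, which bounds the level sets of a function by its inversions at all distance scales.

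Several ideas come from earlier work. Sampling keys at nested random scales, and showing that the densities of hash values rarely change between these scales, is the central idea of~\cite{AFK}. A fixed hierarchy of blocks is used in~\cite{Kos}, and both papers combine independent blocks. Martingale arguments across scales appear in work on prediction~\cite{Dru,FKT}. Our grouping step is a version of the bucketing of~\cite{BBPV}, and shortening keys while keeping their branching bits goes back to fusion trees~\cite{FW}. The ``bad points'' of Section~\ref{sec:kraft} come from monotonicity testing~\cite{EKKRV}.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are binary, $[t]=\{1,\dots,t\}$, and ``increasing'' means strictly increasing. Strings of equal length are ordered lexicographically. We write $\lis(f,S)$ for the largest size of a subset of $S$ on which $f$ is increasing. The quantity $L_k(b)$ is non-increasing in $k$, and it is continuous and non-decreasing in $b$. By induction,
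\begin{equation}\label{eq:tower}
 L_j(b)>1\quad\Longrightarrow\quad L_{j-i}(b)\ge2^i\ \text{ for }0\le i\le j,\ \text{ and in particular } j\le\log b .
\end{equation}

\subsection{Problem Definition and Model}\label{sec:model}

We use the model of~\cite{AFK}. A scheme encodes an $n$-set $S\subseteq[u]$ as a bit string $\DS$ and decodes $\DS$ into a function $f:[u]\to[m]$. Both steps may read a shared random tape, which is independent of $S$ and is not counted. The \textbf{space} of the scheme is $\max_S\E|\DS|$. The scheme has \textbf{accuracy} $\alpha$ if $\E\lis(f,S)\ge\alpha n$ for every $S$. We let $d_\alpha(n,m,u)$ be the infimum of the space over all such schemes.

An MMPHF that answers each key correctly with probability $\alpha$ has accuracy $\alpha$, since it is increasing on the keys that it gets right.

\subsection{Random Functions and Staircases}

A random function has \textbf{cost} at most $c$ on $S$ if it is increasing on $S$ with probability at least $2^{-c}$. For example, a uniformly random function into $[g]$ has cost at most $|S|\log g$ whenever $|S|\le g$. With $n$ fixed, let $c(u,m)$ be the least $c$ such that some random function $[u]\to[m]$ has cost at most $c$ on every $n$-set. This quantity plays the role of the logarithm of the fractional chromatic number in~\cite{AFK}. The following facts are standard and are proved in Appendix~\ref{app}.

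\begin{proposition}\label{prop:std}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a random function $[u]\to[m]$ has cost at most $c$ on every set of size $\ceil{\alpha n}$, then $d_\alpha\le c$. In particular, $d_\alpha\le n\log n$.
\item $d_1\le c(u,m)\le2d_1+2$.
\item $c(u,m)\le c(u,v)+c(v,m)$ for $m\le v\le u$.
\item Let $b\ge1$. If a random $n$-set $S$ satisfies $\E b^{\lis(f,S)}\le2^C$ for every $f:[u]\to[m]$, then $d_\alpha+2\log(d_\alpha+2)\ge\alpha n\log b-C$.
\end{enumerate}
\end{proposition}

When $m>n$, a function may share its range unevenly among different parts of the universe. To control this, fix $N$ disjoint intervals of $[u]$, called \emph{blocks}, and a partition of $[m]$ into $N$ intervals, called \emph{bands}. Number both from left to right. A \textbf{staircase} is a sequence of integers $1=t_0\le t_1\le\dots\le t_N=N$. Given $f$, it \emph{covers} an element $x$ of block $j$ if $f(x)$ lies in one of the bands $t_{j-1},\dots,t_j$.

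\begin{observation}\label{obs:stair}
There are at most $4^N$ staircases. If $f$ is increasing on a subset $A$ of the union of the blocks, then some staircase covers all of $A$.
\end{observation}
\begin{proof}
There are $\binom{2N-2}{N-1}$ staircases. For $j<N$, let $t_j$ be the band of the largest value of $f$ on the part of $A$ in blocks $1,\dots,j$, or $1$ if that part is empty.
\end{proof}

\section{A Lower Bound via Clustered Branching Positions}\label{sec:lower}

In this section we prove the lower bound of Theorem~\ref{thm:main}. It is trivial for bounded $\beta$, so assume that $\beta$ exceeds a large constant. Let $b$ be the power of two with $\beta/64<b\le\beta/32$, and let $M:=\floor{2b^2m/n}$. The main step concerns a single block with $b$ keys.

\begin{lemma}\label{lem:block}
There are an integer $w\le2^\lambda$ and a random $b$-set $X\subseteq\{0,1\}^w$ such that every $f:\{0,1\}^w\to[M]$ satisfies $\E b^{\lis(f,X)}\le64^b$.
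\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:block}]
Let $N:=\ceil{n/b}\le2n/b$. Since $N2^w\le(2n/b)(4u/n)\le u$, we can place $N$ blocks of length $2^w$ in $[u]$. Draw an independent copy $X_j$ of $X$ in each block $j$, and let $S$ consist of the $n$ smallest keys drawn. Partition $[m]$ into $N$ nonempty bands of size at most $\ceil{m/N}\le2bm/n$.

Fix $f:[u]\to[m]$. For a staircase $t$, let $f_{t,j}$ be the restriction of $f$ to block $j$, with every value moved to the nearest value in the bands $t_{j-1},\dots,t_j$. By Observation~\ref{obs:stair},
\[
 \lis(f,S)\le\max_t\sum_j\lis(f_{t,j},X_j).
\]
If $t_j-t_{j-1}<b$, then $f_{t,j}$ takes at most $M$ values and Lemma~\ref{lem:block} applies to it. Otherwise $b^{\lis(f_{t,j},X_j)}\le b^b\le2^{b(t_j-t_{j-1})}$. By independence,
\[
 \E b^{\lis(f,S)}\le\sum_t\prod_{j=1}^N64^b\,2^{b(t_j-t_{j-1})}\le4^N128^{bN}\le2^{18n}.
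\]
Now apply Proposition~\ref{prop:std}(iv), using $\log b\ge\log\beta-6$ and $d_\alpha\le n\log n$.
\end{proof}

\subsection{Overview of the Proof of Lemma~\ref{lem:block}}

All keys branch off one random string $Y$, at a random set $J$ of positions. As we walk down $Y$, the distribution of $f$ below the current node is a martingale. It can change noticeably only about $K\approx\log M$ times, and these changes cut $[w]$ into segments. Keys that branch off in the same segment receive independent and almost identically distributed hash values. So $a$ such keys are in order with probability roughly $1/a!$.

It remains to choose $J$ so that no $K$ cuts separate it well. The simplest choice is a run of $b$ consecutive positions, hidden at one of about $Kb^b$ places. This needs $\log w\approx\kappa+b\log b$, which is the case $k=1$ of~\eqref{eq:beta}. To do better, we make $J$ a union of $r$ smaller clusters, each of them hidden again. Finding the outer cluster now gains only a factor of about $r^b$, so about $Kr^b$ hiding places suffice. Each level of nesting adds $\kappa$ to $\log w$ and applies one more logarithm to the factor $\log b$.

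\subsection{The Hard Input Distribution}

Write $L_i:=L_i(\beta)$, and let $k\ge1$ be the least integer with $\beta L_k+k\kappa\le\lambda$. Then $L_{k-1}>1$, since otherwise $k\ge2$ and $k-1$ would also qualify. By~\eqref{eq:tower}, we have $k\le1+\log\beta$ and $L_{k-i}\ge2^{i-1}$ for $i\in[k]$. Define
\[
 K:=b^2\ceil{b^2\ln M},\qquad W_0:=b,\qquad W_i:=\max\bigl\{1,\ b/4^{\ceil{\log L_{k-i}}}\bigr\}\quad(i\in[k]).
\]
The numbers $W_0\ge W_1\ge\dots\ge W_k=1$ are powers of two. Let $w_k:=1$, and for $0\le i<k$ let
\[
 r_i:=W_i/W_{i+1},\qquad A_i:=K(2r_i)^{W_i},\qquad w_i:=A_i\,r_i\,w_{i+1}.
\]
Finally let $w:=w_0$.

\begin{mdframed}
\textbf{The distribution in Lemma~\ref{lem:block}.}
\begin{enumerate}[label=(\roman*)]
\item An \emph{$i$-cluster} is a random set of $W_i$ positions in an interval of length $w_i$. A $k$-cluster is the only position of its interval. For $i<k$, divide the interval into $A_i$ equal \emph{slots} and choose one uniformly. Divide that slot into $r_i$ equal parts, and draw an independent $(i+1)$-cluster in each part.
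\item Draw a $0$-cluster $J\subseteq[w]$ and, independently, a uniform $Y\in\{0,1\}^w$.
\item For each $j\in J$, put in $X$ a key that agrees with $Y$ on the first $j-1$ bits, differs from $Y$ at bit $j$, and continues with fresh uniform bits.
\end{enumerate}
\end{mdframed}

The keys for positions $j<j'$ first differ at bit $j$. Thus, given $Y$ and $J$, the $b$ keys are distinct and independent, and their relative order is fixed.

\begin{observation}\label{obs:w}
$w\le2^\lambda$.
\end{observation}
\begin{proof}
We have $\log w=\log b+k\log K+\sum_{i<k}W_i(1+\log r_i)$. Since $r_i\le b/W_{i+1}$,
\[
 1+\log r_i\le3+2\log L_{k-i-1}\le5L_{k-i}.
\]
So term $0$ of the sum is at most $5bL_k$. For $i\ge1$, either $W_i=1$ and term $i$ equals $1$, or $W_i\le b/L_{k-i}^2$ and term $i$ is at most $5b/L_{k-i}\le5b\,2^{1-i}$. Hence the sum is at most $15bL_k+k$. Also $\ln M\le2\log b+2^\kappa\le b2^\kappa$, so $\log K\le\kappa+O(\log b)$. As $15b\le\beta/2$ and $\beta$ is large,
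\[
 \log w\le k\kappa+15bL_k+O(\log^2\beta)\le k\kappa+\beta L_k\le\lambda.\qedhere
\]
\end{proof}

\subsection{Analysis of the Hard Distribution}

Fix $f:\{0,1\}^w\to[M]$. For $j\in[w]$, let $P_j$ be the distribution of $f(x)$ when $x$ is uniform among the strings that agree with $Y$ on the first $j-1$ bits. Partition $[w]$ from left to right into \textbf{segments}. A segment that starts at $i$ ends just before the first $j>i$ for which $P_j$ and $P_i$ have total variation distance more than $1/b$, or at $w$ if there is no such $j$. A \textbf{cut} is a boundary between two segments. The segments depend on $f$ and $Y$ but not on $J$.

\begin{claim}[Few cuts]\label{clm:cuts}
The probability that there are $K$ or more cuts is at most $2^{-b^2}$.
\end{claim}
\begin{proof}
The sequence $(P_j)$ is a martingale. Let $\mathbb H$ denote entropy in nats. For stopping times $\sigma\le\tau\le w$, conditionally on the history at $\sigma$, we have $\E P_\tau=P_\sigma$ and hence
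\[
 \E\,\mathrm{KL}(P_\tau\|P_\sigma)=\mathbb H(P_\sigma)-\E\mathbb H(P_\tau).
\]
Apply this to the starting points of consecutive segments, using $w$ once no further segment exists. By Pinsker's inequality, each cut contributes a divergence of at least $2/b^2$. The entropies lie in $[0,\ln M]$ and telescope. So, given the history at the start of any segment, the expected number of later cuts is at most $(b^2\ln M)/2$. By Markov's inequality, there are $K/b^2$ or more later cuts with conditional probability at most $1/2$. Apply this bound $b^2$ times in succession.
\end{proof}

For a partition $\Pi$ of an interval into subintervals, define $\phi_\Pi(J):=\prod_{I\in\Pi}1/|J\cap I|!$. Refining $\Pi$ cannot decrease this quantity.

\begin{claim}[Keys in a segment are rarely in order]\label{clm:order}
If $\Pi$ is the partition into segments, then
\[
 \E\bigl[b^{\lis(f,X)}\mid Y,J\bigr]\le(8b)^b\,\phi_\Pi(J).
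\]
\end{claim}
\begin{proof}
Consider a segment that starts at $i$ and contains $a$ positions of $J$, and fix $s$ of the corresponding keys. The key for position $j$ is uniform on half of the strings that define $P_j$. So the distribution of its hash value is pointwise at most $2P_j\le2(P_i+R_j)$, where $R_j:=(P_j-P_i)^+$ has mass at most $1/b$. Any $t$ independent samples from $P_i$ are increasing with probability at most $1/t!$. Expanding the product measure, we find that $f$ is increasing on the $s$ keys with probability at most
\[
 2^s\sum_{t=0}^s\binom st\frac{b^{-(s-t)}}{t!}\le\frac{4^s}{s!},
\]
because $s!/t!\le b^{s-t}$. Now sum over all subsets of the $a$ keys. Since $b^s/s!$ is non-decreasing for $s\le b$, the expectation of $b^{\lis}$ on these keys is at most $\sum_s\binom as(4b)^s/s!\le(8b)^a/a!$. The claim follows because $\lis$ is subadditive and the keys of different segments are independent.
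\end{proof}

\begin{claim}[Few cuts cannot separate a cluster]\label{clm:cluster}
If $J$ is an $i$-cluster and $\Pi$ is a fixed partition of its interval with at most $K$ cuts, then $\E\phi_\Pi(J)\le2/W_i!$.
\end{claim}
\begin{proof}
We use downward induction on $i$. The case $i=k$ is trivial. For $i<k$, if no cut lies strictly inside the chosen slot, then $\phi_\Pi(J)=1/W_i!$. The other case has probability at most $K/A_i=(2r_i)^{-W_i}$. In that case, condition on the slot and refine $\Pi$ at the ends of its $r_i$ parts. Each part has at most $K$ cuts inside it. By induction and independence, the conditional expectation is at most
\[
 \Bigl(\frac2{W_{i+1}!}\Bigr)^{r_i}=\frac{2^{r_i}}{W_i!}\cdot\frac{W_i!}{(W_{i+1}!)^{r_i}}\le\frac{(2r_i)^{W_i}}{W_i!}.
\]
Each of the two cases therefore contributes at most $1/W_i!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Observation~\ref{obs:w} bounds $w$. Since $J$ is independent of $Y$, the three claims give
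\[
 \E b^{\lis(f,X)}\le b^b2^{-b^2}+(8b)^b\cdot\frac2{b!}\le1+2(8e)^b\le64^b.\qedhere
\]
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}

We construct a random function $[u]\to[m]$ of cost $|S|\log\beta+O(n)$ on every set $S$ with $|S|\le n$. By Proposition~\ref{prop:std}(i), this proves the upper bound of Theorem~\ref{thm:main}. If $\beta=n$, a uniformly random function into $[n]$ suffices. So assume that $\beta<n$.

In this section $b:=\max\{\ceil\beta,b_0\}$ for a large integer constant $b_0$, and $L_k:=L_k(b)$. The left side of~\eqref{eq:beta} is continuous and increasing in its argument, so
\begin{equation}\label{eq:hyp}
 \lambda\le bL_k+k\kappa\qquad\text{for every }k\ge1.
\end{equation}
Let $\ell:=\ceil\lambda$, $w:=2^\ell$ and $q:=\floor{m/n}$. Divide $[u]$ into blocks of length $2^w\ge4u/n$, the last possibly shorter. There are at most $n$ blocks. We identify the elements of a block with $w$-bit strings. A \textbf{split} of a set of strings is a node with two children in its binary trie. The \textbf{position} of a split is the index of the bit in which its children differ. A set of $g\ge1$ strings has $g-1$ splits.

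\subsection{Reduction to Small Groups}

Two keys of $S$ are in the same \textbf{group} if they lie in the same block and have the same value of $\ceil{\mathrm{rank}/\ell}$. The ranks of a group form an interval of size at most $\ell$.

\begin{lemma}\label{lem:group}
There is a random map from $[u]$ to nonempty subintervals of $[n]$ of size at most $\ell$ with the following property. For every $S$ with $|S|\le n$, with probability $2^{-O(n)}$ it sends each key to the set of ranks of its group.
\end{lemma}
\begin{proof}
Call a key a \emph{pivot} if its rank is divisible by $\ell$. In each block, \emph{mark} the splits of the set of pivots of that block. At most $n/\ell$ nodes are marked. The map uses three independent random objects.

The first is a uniform string of $O(n)$ bits. With probability $2^{-O(n)}$ it lists the number of keys in each block, in unary, and the shape of the compacted trie of the pivots of each block.

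The second colors each internal node of each block's complete trie red, independently with probability $1/w$. The keys have at most $nw$ proper ancestors in total. So the red nodes among these ancestors are exactly the marked nodes with probability at least $w^{-n/\ell}(1-1/w)^{nw}\ge8^{-n}$.

Suppose that both events occur, and let $x$ be a key whose block has a pivot. Place a pointer at the root of the compacted trie and walk down the path of $x$. At each red node, move the pointer to its left or right child according to the next bit of $x$. Let $y$ be the node on the path just after the last red node, or the root if no red node is met. By induction, the pivots below the final pointer are exactly the pivots below $y$. Either there is only one such pivot, or their lowest common ancestor is marked and so is not an ancestor of $x$. In both cases $x$ exceeds all of them or none of them. Every other pivot compares with $x$ as it does with them. Hence one more bit determines the number of pivots smaller than $x$.

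The third object is a uniform bit for every element of $[u]$. With probability at least $2^{-n}$ it supplies the missing bit for all keys. In a block without pivots, the block counts alone determine the number of smaller pivots. This number equals $\ceil{\mathrm{rank}(x)/\ell}-1$, and together with the block counts it determines the ranks of the group of $x$. If the procedure is undefined on some input, the map outputs $\{1\}$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $g\in[\ell]$ there is a random function $\{0,1\}^w\to[qg]$ of cost at most $g\log b+O(g)$ on every $g$-set.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:local}]
For each interval $R\subseteq[n]$ of size at most $\ell$, draw an independent function $h_R$ from Lemma~\ref{lem:local} with $g=|R|$. Send $x$ to $q(\min R-1)+h_R(x)$, where $R$ is the interval that Lemma~\ref{lem:group} assigns to $x$. This value is at most $q\max R\le m$. When the groups are identified correctly, they receive disjoint ranges in the right order. So the cost is at most $|S|\log b+O(n)$, and $\log b=\log\beta+O(1)$.
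\end{proof}

\subsection{Hashing One Group}

Fix a $g$-set $X\subseteq\{0,1\}^w$. The \textbf{weight} of an interval of $[w]$ is the number of splits of $X$ whose position lies in it. Let $\Pi$ be a partition of $[w]$ into intervals, which we call \emph{chunks}. The \textbf{load} of a split is $0$ if the chunk containing its position is a singleton. Otherwise it is the logarithm of the weight of that chunk. Let $\load(\Pi)$ be the sum of the loads.

Given $\Pi$ and an integer $Q\ge2$, we define a random function $h_{\Pi,Q}$ that outputs one symbol per chunk. For a singleton $\{j\}$, the symbol of $x$ is the bit $x_j$. For a longer chunk that ends at $j$, it is $\sigma(x_1\cdots x_j)$, where $\sigma$ is a uniformly random map from strings to $[Q]$. Outputs are ordered lexicographically.

\begin{claim}\label{clm:chunk}
If every non-singleton chunk has weight less than $Q$, then $h_{\Pi,Q}$ has cost at most $\load(\Pi)+2g$ on $X$.
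\end{claim}
\begin{proof}
Consider a non-singleton chunk $\{i,\dots,j\}$ of weight $a$, and a prefix $z$ of length $i-1$ of some key. Suppose that the keys extending $z$ have $t+1$ distinct prefixes of length $j$. Then exactly $t\le a$ splits of the chunk lie at or below $z$. The map $\sigma$ is increasing on these prefixes with probability $\binom Q{t+1}Q^{-(t+1)}\ge(t+1)^{-(t+1)}$. This is $1$ for $t=0$, and for $t\ge1$ we have
\[
 (t+1)\log(t+1)\le t\log t+2t\le t(\log a+2).
\]
These events involve disjoint sets of arguments of $\sigma$. So they all occur with probability at least $2^{-\load(\Pi)-2g}$. If they do, two keys get equal symbols before the chunk in which they first differ, and correctly ordered symbols in that chunk.
\end{proof}

We need a partition with few chunks and small load that is also cheap to guess. View $[w]$ as the leaves of a complete binary tree of height $\ell$, the \textbf{position tree}. Each node is an interval, and so has a weight. We place every split at the leaf given by its position.

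Let $s\in[\ell]$, and let $H$ be a subtree that contains the root. For each node of $H$, say at depth $d$, cut $[w]$ at both ends of each of its descendants at depth $\min\{d+s,\ell\}$. Call the resulting partition $\Pi(H)$. It has at most $|H|2^{s+1}$ chunks. The next lemma is the counterpart of Claim~\ref{clm:cluster}.

\begin{lemma}\label{lem:tree}
Suppose that $\ell\le js+2bL_j$ for all $j\ge1$. Then there is a subtree $H$, consisting of the root and of ancestors of splits, such that $2|H|+\load(\Pi(H))\le g\log b+O(g)$.
\end{lemma}
\begin{proof}
Let $k:=\floor{\ell/s}$, and let $D_i:=\ell-(k-i)s$ for $0\le i\le k$. Then $D_0<s\le D_1$, and
\begin{equation}\label{eq:depth}
 D_i\le2bL_{k-i}\qquad(0\le i<k).
\end{equation}
For $i\in[k]$ let $\theta_i:=b/\sqrt{L_{k-i}}$, so that $b\ge\theta_1\ge\dots\ge\theta_k\ge1$. For $1\le i<k$, call a node at depth $D_i$ \emph{heavy} if, for every $j\in[i]$, its ancestor at depth $D_j$ has weight more than $\theta_j$. (A node counts as its own ancestor.) The \emph{class} of a split is its number of heavy ancestors, which lies in $\{0,\dots,k-1\}$.

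Suppose that a split has class $i$ and that $H$ contains its ancestor at depth $D_i$. Then its chunk lies inside its ancestor at depth $D_{i+1}$, which is a leaf or has weight at most $\theta_{i+1}$. So its load is at most
\begin{equation}\label{eq:save}
 \log\theta_{i+1}\le\log b-\tfrac12L_{k-i}+\tfrac12 .
\end{equation}

Start with $H$ equal to the root, and apply two rules to every node $v$ at depth $s$.
\begin{enumerate}[label=(\alph*)]
\item If more than $16b$ splits below $v$ have class $0$, add the path from the root to the ancestor of $v$ at depth $D_0$.
\item If more than $16b$ splits below $v$ have positive class, add the paths from the root to all heavy nodes in the subtree of $v$.
\end{enumerate}
We charge $2$ units for each added node to the splits. It suffices to show that the charge plus the load of every split is at most $\log b+O(1)$.

\emph{Splits that pay for rule (a).} Charge the path equally to the splits of class $0$ below $v$. By~\eqref{eq:depth}, each pays at most $2D_0/(16b)\le L_k/4$. The bound follows from~\eqref{eq:save} with $i=0$.

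\emph{Splits that pay for rule (b).} Here $k\ge2$. Charge the path from the root to $v$ equally to the splits of positive class below $v$. A split of class $i\ge1$ pays at most
\[
 \frac{2s}{16b}\le\frac{2D_1}{16b}\le\frac{L_{k-1}}4\le\frac{L_{k-i}}4 .
\]
For an added node at depth $d>s$, let $j$ be the least index with $D_j\ge d$. The node is an ancestor of a heavy node at depth $D_j$. Charge it equally to the more than $\theta_j$ splits below that heavy node, all of which have class at least $j$. In this way a split of class $i$ pays only for its own ancestors at depths in $(s,D_i]$, and at most $2/\theta_i$ for each. By~\eqref{eq:depth}, these payments total at most
\[
 \frac{2D_{i-1}}{\theta_i}\le4L_{k-i+1}\sqrt{L_{k-i}}\le\frac{L_{k-i}}4+O(1),
\]
since $L_{k-i+1}=\max\{1,\log L_{k-i}\}$. The bound again follows from~\eqref{eq:save}.

\emph{Splits that pay nothing.} Let $v$ be the ancestor of the split at depth $s$. If neither rule applies to $v$, then $v$ has weight at most $32b$, and the chunk of the split lies inside $v$ because $H$ contains the root. If only (b) applies, the split has class $0$ and $H$ contains the path to $v$, so~\eqref{eq:save} holds. If only (a) applies, the split has positive class and its chunk lies inside its ancestor at depth $D_1$. That ancestor is heavy and lies in the subtree of $v$. It therefore contains only splits of positive class, and at most $16b$ of them.
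\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If $\lambda\le2b$, then $g\le2b$ and a uniformly random function into $[g]$ suffices. So assume that $\lambda>2b$. In particular, $\lambda$ is large.

In both cases below we draw a random partition $\Pi$, independently of $X$. We use $h_{\Pi,Q}$ if its range has at most $q$ elements, and a constant function otherwise. In both cases $\kappa\ge3$, so $\log q\ge2^\kappa-3\ge2^{\kappa-1}$. It is thus enough that the \emph{output length}, the logarithm of the size of the range, be at most $2^{\kappa-1}$.

\emph{Case I: $\kappa\ge2\lambda/3$.} Let $t:=\ceil{\ell-\kappa+\log b}+2$ and $Q:=b+1$. Then $t\le\lambda/3+\log\lambda+4\le\ell$. By~\eqref{eq:hyp} with $k=1$, we also have $t/b\le\log b+O(1)$. Divide $[w]$ into intervals of length $2^t$, and break each interval into singletons independently with probability $2^{-t}$.

Let $h\le\ell$ be the number of intervals of weight more than $b$. By independence and Markov's inequality, with probability at least $2^{-th-1}$ all of them are broken and the other broken intervals have total length at most $2w/2^t$. The output length is then at most
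\[
 \frac w{2^t}\bigl(\log(b+1)+2\bigr)+\ell2^t\le\frac{2^\kappa}{4b}\bigl(\log(b+1)+2\bigr)+2^{\lambda/3+2\log\lambda+5}\le2^{\kappa-1}.
\]
Charge $th$ to the splits in the $h$ intervals. Each of these pays at most $t/b$ and has load $0$. Every other split has load at most $\log b$. By Claim~\ref{clm:chunk}, the cost is at most $g\log b+O(g)$.

\emph{Case II: $\kappa<2\lambda/3$.} By~\eqref{eq:hyp} with $k=1$, we have $\lambda\le3b\log b$. So $s:=\floor{\kappa-3\log\ell-2}$ satisfies $\kappa-s=O(\log b)$. Let $k_0$ be the least index with $L_{k_0}=1$. By~\eqref{eq:tower}, $k_0\le1+\log b$. For $j\in[k_0]$, inequality~\eqref{eq:hyp} gives
\[
 \ell\le js+bL_j+O(\log^2b)\le js+2bL_j .
\]
Since $\ell>2b$, the case $j=k_0$ shows that $s\ge1$. Hence $\kappa\ge3$, and the inequality also holds for $j>k_0$. Lemma~\ref{lem:tree} now provides a subtree $H$, and $|H|\le1+(g-1)\ell\le\ell^2$.

Subtrees have a prefix-free code with two bits per node: list in preorder which children are present. So there is a distribution that gives each subtree $H'$ probability at least $2^{-2|H'|}$. Draw $H'$ from it, and use $\Pi(H')$ with $Q:=\ell$. If $H'=H$, the output length is at most $\ell^22^{s+1}\log\ell\le2^{\kappa-1}$. By Claim~\ref{clm:chunk}, the cost is at most $2|H|+\load(\Pi(H))+2g\le g\log b+O(g)$.
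\end{proof}

\section{Covering the Sublinear Regime}\label{sec:sub}

We now prove Theorem~\ref{thm:all}. The main new ingredient is the following lower bound. Throughout this section $n\ge2$ and $G:=2^{16}$.

\begin{lemma}\label{lem:pairs}
If $u\ge Gm$, then $c(u,m)=\Omega\bigl(n\log(u/m)/\log(u/n)\bigr)$.
\end{lemma}

\subsection{A Kraft Inequality for Inversions}\label{sec:kraft}

Fix $f:[u]\to[m]$. Say that two elements $x<z$ \textbf{conflict} with each other if $f(x)\ge f(z)$. With $z$ ranging over $[u]$, define
\begin{gather*}
 a_j(x):=2^{-j}\bigl|\{z:|z-x|\le2^j,\ z\text{ conflicts with }x\}\bigr|,\\
 \bar a_j(x):=2^{-j}\sum_{|z-x|\le2^{j+1}}a_j(z),\qquad\quad
 E_j(x):=\sum_{i=1}^j\bigl(a_i(x)+\bar a_i(x)\bigr).
\end{gather*}

\begin{lemma}\label{lem:kraft}
Let $j\ge0$, let $I\subseteq[u]$ be an interval with at most $2^j$ elements, and let $t\in[m]$. Then
\[
 \sum_{x\in I,\ f(x)=t}2^{-64E_j(x)}\le8 .
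\]
\end{lemma}
\begin{proof}
We use induction on $j$. The statement is trivial for $j\le3$, so let $j\ge4$. Call $x$ \emph{$i$-bad} if $a_i(x)\ge1/4$. Let $\eta:=2^{-j}\sum_za_j(z)$, where the sum is over all $z$ within distance $2^j$ of $I$. Then $\bar a_j(x)\ge\eta$ for every $x\in I$. We divide the points of $I\cap f^{-1}(t)$ into two kinds.

\emph{Points that are not $j$-bad.} Two such points $x<y$ conflict, and every point between them conflicts with $x$ or with $y$. Hence $y-x+1\le2^j(a_j(x)+a_j(y))<2^{j-1}$. So all such points lie in an interval with at most $2^{j-1}$ elements. By induction they contribute at most $8\cdot2^{-64\eta}$.

\emph{Points that are $j$-bad.} For such a point $x$, let $i$ be the largest index in $\{1,\dots,j-4\}$ for which $x$ is not $i$-bad, or $0$ if there is none. Put $h:=j-i\ge4$. We claim that
\begin{equation}\label{eq:eta}
 2^{-h}\le32\eta .
\end{equation}
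If $i=0$, this follows from $\eta\ge2^{-j}a_j(x)$. Otherwise, $x$ has at least $2^{j-3}$ conflicts within distance $2^j$ on one side, and by symmetry we may take this to be the right side. At least $2^{j-4}$ of them lie beyond $x+2^i$. Since $x$ is not $i$-bad, at least $2^{i-1}$ points $x'\in(x,x+2^i]$ have $f(x')>f(x)$. Each such $x'$ conflicts with all of those $2^{j-4}$ points, so $a_j(x')\ge1/16$. Thus $\eta\ge2^{-j}2^{i-1}/16$, which is~\eqref{eq:eta}.

The point $x$ is bad at the scales $i+1,\dots,j-4$ and at scale $j$. These are $h-3\ge h/4$ scales, so $E_j(x)\ge E_i(x)+\eta+h/16$. Cover $I$ by at most $2^h$ intervals with at most $2^i$ elements each, and apply induction. The points with a given value of $h$, if there are any, contribute at most
\[
 2^h\cdot8\cdot2^{-64\eta-4h}\le8\cdot2^{-64\eta}\cdot32\eta\,4^{-h},
\]
by~\eqref{eq:eta}. The sum of this bound over $h\ge4$ is at most $8\cdot2^{-64\eta}\eta$.

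Together, the two kinds contribute at most $8\cdot2^{-64\eta}(1+\eta)\le8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $N:=\floor{n/2}$ and $w:=\ceil{\log(u/N)}=\Theta(\log(u/n))$. To draw a pair $(x,z)$, choose $x\in[u]$ and $j\in[w]$ uniformly, and choose $z-x$ uniformly from $\{\pm1,\dots,\pm2^j\}$. Discard $z$ if $z\notin[u]$. Draw $N$ independent pairs, and extend their elements arbitrarily to an $n$-set $S$. It suffices to bound, for each fixed $f$, the probability that $f$ is increasing on $S$.

Let $p$ be the probability that one pair conflicts. Then $\sum_x\sum_{j\le w}a_j(x)=2puw$. Since $\sum_x\bar a_j(x)\le5\sum_xa_j(x)$, we get $\sum_xE_w(x)\le12puw$.

Partition $[u]$ into $N$ blocks of size at most $2^w$, and $[m]$ into $N$ bands of size at most $2m/N$. Suppose first that every staircase covers at most $u/8$ elements. The first elements of the pairs are independent and uniform. So by Observation~\ref{obs:stair}, $f$ is increasing on $S$ with probability at most $4^N8^{-N}=2^{-N}$. This is enough, as $\log(u/m)\le\log(u/n)$.

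Otherwise some staircase covers a set $A$ with $|A|\ge u/8$. The mean of $E_w$ on $A$ is at most $96pw$. The staircase contains fewer than $2N$ combinations of a block and a band, and hence at most $4m$ combinations of a block and a value. By convexity and Lemma~\ref{lem:kraft},
\[
 \frac u8\cdot2^{-64\cdot96pw}\le\sum_{x\in A}2^{-64E_w(x)}\le32m .
\]
Since $u/m\ge2^{16}$, this gives $p=\Omega(\log(u/m)/w)$. Finally, $f$ is increasing on $S$ with probability at most $(1-p)^N$.
\end{proof}

\subsection{Ranges Close to the Universe Size}

Let $\Delta:=u-m$. We use a result of Joag-Dev and Proschan~\cite{JP}: the membership indicators of a uniformly random subset of fixed size are negatively associated. In particular, for nonnegative non-increasing functions of disjoint sets of these indicators, the expectation of the product is at most the product of the expectations.

\begin{fact}\label{fact:na}
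Let $f:[u]\to[m]$, let $V$ be a uniform $v$-subset of $[u]$, and let $p:=\frac{v(v-1)}{u(u-1)}$. Then $f$ is injective on $V$ with probability at most $(1-p)^{\Delta/2}$, and $\Pr\bigl(|f(V)|>v-p\Delta/4\bigr)\le2^{-p\Delta/10}$.
\end{fact}
\begin{proof}
A level set of size $a$ contains $\floor{a/2}\ge(a-1)/2$ disjoint pairs. So there are at least $\Delta/2$ disjoint pairs on each of which $f$ is constant. Let $Z$ count those contained in $V$, so that $|f(V)|\le v-Z$. Negative association gives $\Pr(Z=0)\le(1-p)^{\Delta/2}$ and $\E2^{-Z}\le(1-p/2)^{\Delta/2}$. By Markov's inequality, $\Pr(Z<p\Delta/4)\le(2/e)^{p\Delta/4}\le2^{-p\Delta/10}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $m>Gn$, then
\[
 \Omega\Bigl(\frac{n\log(u/m)}{\log(u/n)}\Bigr)\le1+c(u,m)\le O\Bigl(1+\frac{n\log(u/m)}{\log(m/n)}\Bigr).
\]
\end{lemma}
\begin{proof}
\emph{Lower bound.} By Lemma~\ref{lem:pairs} we may assume that $m<u<Gm$. Write $c:=c(u,m)$, $p_0:=1/(2G^2)$ and $m_0:=\floor{u/G}\ge n$. We have $\Delta\ge m\ln(u/m)$, so we are done if $c+1\ge p_0\Delta/10$. Assume the opposite.

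Let $m_0<v\le u$ and $v':=\max\{m_0,\,v-\ceil{p_0\Delta/4}\}$. Draw a random function $F$ that attains $c$, and an independent uniform $v$-subset $V$ of $[u]$. If $|F(V)|\le v'$, send $i\in[v]$ to the rank in $F(V)$ of the image of the $i$-th element of $V$. Otherwise use a constant function. Here Fact~\ref{fact:na} applies with $p\ge p_0$. So the new function is increasing on any fixed $n$-set with probability at least $2^{-c}-2^{-p_0\Delta/10}\ge2^{-c-1}$. That is, $c(v,v')\le c+1$.

We can go from $u$ to $m_0$ in $O(u/\Delta)$ such steps. By Lemma~\ref{lem:pairs} and Proposition~\ref{prop:std}(iii),
\[
 \Omega\bigl(n/\log(u/n)\bigr)\le c(u,m_0)\le O(u/\Delta)\cdot(c+1).
\]
The bound follows because $\Delta/u\ge\ln(u/m)/G$.

\emph{Upper bound.} Let $w:=\floor{\log(m/(4n))}$. For $v>m$, the universe $[v]$ contains $N:=\floor{v/2^w}\ge4n$ disjoint blocks of length $2^w$. Choose a block and a position in $[w]$ uniformly. Delete that bit from all elements of that block, and shift the later elements down. This maps $[v]$ to $[v']$, where $v':=v-2^{w-1}\ge n$. The map is increasing on $S$ unless the keys of the chosen block have a split at the chosen position, which has probability at most $n/(Nw)\le1/4$. Since $\log(v/v')\ge1/(4N)$, the step costs $O((n/w)\log(v/v'))$. It also costs at most $1$.

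Repeat the step, starting from $u$, until the size is at most $m$. Use the second estimate for the last step and the first estimate for all the others.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

For bounded $n$ both sides of the theorem are $\Theta(1)$, so let $n$ be large. If $\lambda-\kappa\ge4$, then~\eqref{eq:beta} gives
\[
 \min\Bigl\{n,\frac{\lambda-\kappa}{\log(\lambda-\kappa)}\Bigr\}\le\beta\le\min\{n,\lambda-\kappa\}.
\]
Since $\Lambda=\lambda-\kappa\pm O(1)$, Theorem~\ref{thm:main} settles the case in which $\Lambda$ exceeds a large constant.

Assume now that $\Lambda=O(1)$ and $u>m$; the case $u=m$ is trivial. By Proposition~\ref{prop:std}(ii), it suffices to prove that $1+c(u,m)=\Theta(1+n\Lambda)$. Let $\rho:=\log\bigl(\binom un/\binom mn\bigr)$. From $\Lambda=O(1)$ we get
\[
 \log(2u/n)=\Theta(\log(2m/n))\qquad\text{and}\qquad n\Lambda=\Theta\bigl(\rho/\log(2m/n)\bigr).
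\]

\emph{Case I: $m>Gn$.} For $0\le i<n$ we have $\frac um\le\frac{u-i}{m-i}\le1+\frac{2\Delta}m\le(\frac um)^2$. So $\rho=\Theta(n\log(u/m))$, and Lemma~\ref{lem:sparse} gives the claim.

\emph{Case II: $m\le Gn$.} Now $u=O(n)$ and $n\Lambda=\Theta(\rho)$. A uniform $m$-subset of $[u]$ contains a given $n$-set with probability $2^{-\rho}$. Ranking the elements of this subset shows that $c(u,m)\le\rho$.

For the lower bound, take $S$ uniformly at random and apply Fact~\ref{fact:na} with $v=n$. Here $p=\Omega(1)$, and $1-p\le2(u-n)/u$ by a union bound. Together these give $\log\frac1{1-p}=\Omega\bigl(\log\frac{eu}{u-n}\bigr)$. On the other hand,
\[
 2^\rho=\binom u\Delta\Big/\binom{u-n}\Delta\le\Bigl(\frac{eu}{u-n}\Bigr)^\Delta .
\]
Hence $c(u,m)\ge\frac\Delta2\log\frac1{1-p}=\Omega(\rho)$. \qed

\begin{thebibliography}{EKK+00}

\bibitem[AFK23]{AFK}
S.~Assadi, M.~Farach-Colton and W.~Kuszmaul.
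Tight bounds for monotone minimal perfect hashing.
In \emph{SODA}, 2023. arXiv:2207.10556.

\bibitem[BBPV09]{BBPV}
D.~Belazzougui, P.~Boldi, R.~Pagh and S.~Vigna.
Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses.
In \emph{SODA}, 2009.

\bibitem[Dru13]{Dru}
A.~Drucker.
High-confidence predictions under adversarial uncertainty.
\emph{ACM Transactions on Computation Theory}, 5(3), 2013.

\bibitem[EKK+00]{EKKRV}
F.~Erg\"un, S.~Kannan, R.~Kumar, R.~Rubinfeld and M.~Viswanathan.
Spot-checkers.
\emph{Journal of Computer and System Sciences}, 60(3), 2000.

\bibitem[FKT14]{FKT}
U.~Feige, T.~Koren and M.~Tennenholtz.
Chasing ghosts: competing with stateful policies.
In \emph{FOCS}, 2014.

\bibitem[FK84]{FK}
M.~Fredman and J.~Koml\'os.
On the size of separating systems and families of perfect hash functions.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 5(1), 1984.

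\bibitem[FW93]{FW}
M.~Fredman and D.~Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{Journal of Computer and System Sciences}, 47(3), 1993.

\bibitem[JP83]{JP}
K.~Joag-Dev and F.~Proschan.
Negative association of random variables with applications.
\emph{Annals of Statistics}, 11(1), 1983.

\bibitem[Kos24]{Kos}
D.~Kosolobov.
Simplified tight bounds for monotone minimal perfect hashing.
In \emph{CPM}, 2024. arXiv:2403.07760.

\bibitem[ST26]{ST}
R.~Song and E.~Telatar.
Space upper bounds for $\alpha$-perfect hashing.
arXiv:2603.15251, 2026.

\end{thebibliography}

\appendix
\section{Proofs of Standard Facts on Random Functions}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:std}]
(i) Let the tape hold independent copies $F_1,F_2,\dots$ of the random function. Let $i$ be the first index for which $F_i$ is increasing on the $\ceil{\alpha n}$ smallest keys. Store $i$ in binary without its leading $1$. The expected length is at most $\E\log i\le\log\E i\le c$.

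(ii) The first inequality is (i). For the second, take a scheme of accuracy $1$ and space $d$. For each $S$ we have $|\DS|\le2d$ with probability at least $1/2$. There are fewer than $2^{2d+1}$ strings of length at most $2d$. Draw the tape, and decode one of these strings chosen uniformly. The resulting function is increasing on $S$ with probability at least $2^{-2d-2}$.

(iii) Compose independent optimal random functions. If the first is increasing on $S$, then the image of $S$ is again an $n$-set.

(iv) Take a scheme of accuracy $\alpha$ and space $d$. The weights $2^{-|D|}(|D|+2)^{-2}$ of all bit strings $D$ sum to at most $1$. For a fixed tape, each string decodes to one function. Summing over the strings and then averaging over the tape gives
\[
 \E\Bigl[b^{\lis(f,S)}\,2^{-|\DS|}\,(|\DS|+2)^{-2}\Bigr]\le2^C,
\]
where $\DS$ is the encoding of $S$ and $f$ is its decoding. Take logarithms and apply Jensen's inequality twice. This gives $\alpha n\log b-d-2\log(d+2)\le C$.
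\end{proof}

\end{document}
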